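\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\FO}{\mathcal O}
\newcommand{\FM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\FZ}{\mathcal Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\tH}{\tilde H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
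\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Arithmetic of open de Rham spaces with arbitrary formal types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weight polynomial of the open de Rham space of meromorphic connections on the trivial rank $n$ bundle over $\BP^1$ for every choice of formal types. The poles may be ramified, their leading terms may be degenerate, and the exponents need be neither semisimple nor generic. This removes all four hypotheses on the formal types from a theorem of Hausel, Wong and Wyss. The Fourier transform of a truncated coadjoint orbit is computed by a recursion along its Puiseux expansions, each step of which is given by LLT polynomials of rectangles. We deduce that a generic ramified open de Rham space can have impure cohomology, even if there is only one pole.
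\end{abstract}

\small
\tableofcontents
\normalsize

\section{Introduction}

Open de Rham spaces were introduced by Boalch \cite{Bo01}. They parametrize meromorphic connections on the trivial bundle over $\BP^1$ with prescribed formal behaviour at the poles. In \cite{HWW}, Hausel, Wong and Wyss counted their points over finite fields, carrying the arithmetic harmonic analysis of \cite{HLV} over from logarithmic to irregular poles. We begin with their formula.

\subsection{The regular unramified case}

For a partition $\lambda$, let $\tH_\lambda(\x;q)$ be the modified Hall--Littlewood function. Let $a_\lambda(q)$ be the order of the centralizer in $\GL_{|\lambda|}(\BF_q)$ of a nilpotent matrix of Jordan type $\lambda$, and put $(\lambda,\mu)=\sum_{i,j}\min(\lambda_i,\mu_j)$. We use the Hall pairing, the involution $\omega$ and the Hall--Littlewood functions $P_\lambda$ of \cite{Mac}, and the plethystic $\Exp$ and $\Log$ of \cite[\S2.3]{HLV}.

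The setting of \cite{HWW} is that of $k$ poles, of total Poincar\'e rank $r$, such that
\begin{enumerate}
\item[(i)] no pole is ramified;
\item[(ii)] the leading term of each irregular pole has distinct eigenvalues;
\item[(iii)] the residues at the simple poles are semisimple;
\item[(iv)] the eigenvalues of the formal residues are generic.
\end{enumerate}
Let $\mu^p$ record the eigenvalue multiplicities at the $p$-th pole, with $\mu^p=(1^n)$ if that pole is irregular. In Hall--Littlewood form, and without the sign built into the normalization used there, \cite[Theorem 1.3.1]{HWW} says that the open de Rham space $\FM^*$, of dimension $d$, has weight polynomial
\begin{equation}\label{e:HWW}
E(\FM^*;q)=q^{d/2}(q-1)\Big\la \Log\sum_\lambda\frac1{a_\lambda}\prod_{p=1}^{k+r}\tH_\lambda(\y_p),\ h_{\mu^1}\otimes\dots\otimes h_{\mu^k}\otimes s_{(1^n)}^{\otimes r}\Big\ra .
\end{equation}
This matches the pure part of the mixed Hodge polynomial conjectured in \cite{HMW} for the wild character variety, and \cite[Conjecture 5.2.7]{HWW} predicts that $H^*(\FM^*)$ is pure. The analogous formula for the pure part of the twisted character variety of a closed surface has recently been proved by Schiffmann and Vasserot \cite{SV}.

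Some of the hypotheses have been relaxed in particular situations. With a single irregular pole, assumed unramified, $\FM^*$ is a quiver variety \cite{Bo12,HY}, and Hua's formula \cite{Hua} applies. For tame poles, non-semisimple orbits are treated by Letellier \cite{Le} and non-generic eigenvalues by Scognamiglio \cite{Sc}. Fedorov, A.~Soibelman and Y.~Soibelman \cite{FSS} compute the motivic class of the full de Rham stack under (i) and (ii). Bremer and Sage \cite{BS} construct open de Rham spaces for a class of ramified formal types. Our aim is to drop (i)--(iv) simultaneously. The main difficulty is (i).

\subsection{Arbitrary formal types}\label{s:types}

A \emph{formal type} is a finite list $(\alpha_i,R_i)_{i\in I}$. Here $\alpha_i\in z^{-1/e_i}\C[z^{-1/e_i}]$ with $e_i\ge1$ minimal, no two of the $\alpha_i$ are Galois conjugate over $\C(\!(z)\!)$, and $R_i$ is any complex $n_i\times n_i$ matrix. Put
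\[
V=\bigoplus_{i\in I}\C^{n_i}\otimes\C(\!(z^{1/e_i})\!),\qquad C=\bigoplus_{i\in I}\big(\alpha_i+R_i/e_i\big),\qquad n=\sum_{i\in I} n_ie_i .
\]
We identify $\C^n$ with the span of the monomials in $V$ with exponent in $[0,1)$. Then $V=\C^n(\!(z)\!)$ and $C\in\mathfrak{gl}_n[z^{-1}]$, and we denote the formal type itself by $C$. Its \emph{coadjoint orbit} is the conjugation orbit
\[
\FO(C)=\GL_n(\C[\![z]\!])\cdot C\ \subset\ \mathfrak{gl}_n(\!(z)\!)\big/z\,\mathfrak{gl}_n[\![z]\!].
\]
We think of $A\in\FO(C)$ as the polar part $A\,dz/z$, and write $\res A$ for the coefficient of $z^0$ in $A$. Every formal connection is represented by such an orbit (Proposition \ref{p:conn}).

For a tuple $\bC=(C^1,\dots,C^k)$ of $k\ge1$ formal types of rank $n\ge1$, set
\[
\FZ(\bC)=\Big\{(A_p)\in\prod_{p=1}^k\FO(C^p)\ :\ \sum_p\res A_p=0\Big\},\qquad d=\sum_p\dim\FO(C^p)-2(n^2-1).
\]
The \emph{open de Rham stack} is $[\FZ(\bC)/\GL_n]$. Lemma \ref{l:orbit} makes $d$ explicit.

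Let $\iota$ run over the triples consisting of a pole $p$, an index $i$ at that pole, and an eigenvalue $\zeta_\iota$ of $R_i$. Let $\eta^\iota$ be the Jordan type of $R_i$ at $\zeta_\iota$, and put $m_\iota=|\eta^\iota|$, $e_\iota=e_i$ and $\m=(m_\iota)$. For a vector $\m'=(m'_\iota)$ of non-negative integers, put $\zeta(\m')=\sum\zeta_\iota m'_\iota$. Call $\m'$ \emph{balanced} if the sum of the $e_\iota m'_\iota$ over the triples at $p$ is independent of $p$. We say that $\bC$ is \emph{generic} if $\zeta(\m)=0$, and $\zeta(\m')\ne0$ for every balanced $\m'\le\m$ other than $0$ and $\m$. In that case the \emph{open de Rham space} $\FM^*(\bC)=\FZ(\bC)/\PGL_n$ is a smooth variety (Proposition \ref{p:smooth}). Under (i)--(iv) it is the space studied in \cite{HWW}.

\subsection{Main results and layout of the paper}\label{s:main}

Let $\bm\rho=(\rho^1,\dots,\rho^t)$ be a tuple of rectangular Young diagrams. Rows and columns are numbered from $0$, and the box in row $r$ and column $c$ has content $r-c$. A tableau $T$ of shape $\bm\rho$ is a semistandard tableau on each $\rho^i$. An \emph{inversion} of $T$ is a pair of boxes $b\in\rho^i$, $b'\in\rho^j$ with $T(b)>T(b')$, such that either $i<j$ and the contents agree, or $i>j$ and the content of $b$ exceeds that of $b'$ by one. Let $T_0$ be the tableau with entries $r+1$ throughout row $r$ of each rectangle, and put
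\[
\tH_{\bm\rho}(\x;q)=\sum_Tq^{\inv T-\inv T_0}\,\x^T .
\]
This is an LLT polynomial \cite{LLT}, in the form given in \cite{HHL}. It is symmetric and independent of the order of the rectangles. One rectangle gives a Schur function, and the rows of $\lambda$ give $\tH_\lambda$ (see Remark \ref{r:LLT}).

Introduce an infinite set of variables $\y_\iota$ for each $\iota$. For a formal type $C$ and a partition $\lambda$ we define a symmetric function $\Phi_C(\lambda)$ in the $\y_\iota$ belonging to $C$, by induction on the total number of monomials in the $\alpha_i$. If there are none, we put $\Phi_C(\lambda)=\tH_\lambda(\y)$, where $\y$ is the union of these sets of variables.

Otherwise let $s=a/e$, in lowest terms, be the largest pole order of an $\alpha_i$. Replacing an $\alpha_i$ by a conjugate does not change $\FO(C)$. We may therefore assume that the distinct non-zero coefficients $\gamma_1,\dots,\gamma_l$ of $z^{-s}$ in the $\alpha_i$ have distinct $e$-th powers. Put $\gamma_0=0$, and let $I_j$ be the set of $i$ for which this coefficient is $\gamma_j$. We obtain formal types
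\[
C_0=(\alpha_i,R_i)_{i\in I_0},\qquad C_j=\big(e(\alpha_i-\gamma_jz^{-s}),R_i\big)_{i\in I_j}\quad(1\le j\le l),
\]
the first (possibly empty) in the variable $z$, and the others in the variable $z^{1/e}$.

Write $e=au+v$ with $0\le v<a$. To a tuple of partitions $\bm\mu=(\mu^0,\dots,\mu^l)$ we attach a tuple $\bm\rho(\bm\mu)$ of rectangles. Each part $b$ of $\mu^0$ contributes one row of length $b$. Each part $b$ of $\mu^1,\dots,\mu^l$ contributes $v$ copies of $(b^{u+1})$ and $a-v$ copies of $(b^u)$, empty rectangles being omitted. We also set
\[
\delta(\bm\mu)=\frac{(v-1)(a-v-1)}2\sum_{j\ge1}(\mu^j,\mu^j)+v(a-v)\sum_{1\le i<j}(\mu^i,\mu^j)+\max(a-e,0)\sum_{j\ge1}(\mu^0,\mu^j).
\]
Since the $\tH_\lambda(\x)$ form a basis, we can define $\Phi_C$ by
\begin{equation}\label{e:rec}
\sum_\lambda\frac{\Phi_C(\lambda)}{a_\lambda}\,\tH_\lambda(\x)=\sum_{\bm\mu}q^{\delta(\bm\mu)}\,\tH_{\bm\rho(\bm\mu)}(\x)\prod_{j=0}^l\frac{\Phi_{C_j}(\mu^j)}{a_{\mu^j}} .
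\end{equation}
If the variables in $\y_\iota$ are given degree $e_\iota$, then $\Phi_C(\lambda)$ is homogeneous of degree $|\lambda|$. Finally, let
\[
\Omega_\bC=\sum_\lambda\frac1{a_\lambda}\prod_{p=1}^k\Phi_{C^p}(\lambda),\qquad P_\bC=\prod_\iota(\omega P_{\eta^\iota})(\y_\iota;q^{-1}),
\]
and write $[\ \cdot\ ]_0$ for the sum of the terms whose multidegree $\m'$ satisfies $\zeta(\m')=0$. When all $R_i$ are semisimple, $P_\bC=\prod h_{m_\iota}(\y_\iota)$.

\begin{thm}\label{t:main}
For every tuple $\bC$ of formal types, $\FZ(\bC)$ has polynomial count and
\begin{equation}\label{e:stack}
\frac{E(\FZ(\bC);q)}{E(\GL_n;q)}=q^{d/2-1}\Big\la\Exp\big(q\,[\Log\Omega_\bC]_0\big),\,P_\bC\Big\ra .
\end{equation}
If $\bC$ is generic, then $\FM^*(\bC)$ has polynomial count and
\begin{equation}\label{e:generic}
E(\FM^*(\bC);q)=q^{d/2}(q-1)\big\la\Log\Omega_\bC,\,P_\bC\big\ra .
\end{equation}
\end{thm}

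Under (i)--(iv) this is \eqref{e:HWW}, as we check in Section \ref{s:unram}. It is natural to ask whether the purity conjecture for $\FM^*$ extends to the same generality. It does not.

\begin{thm}\label{t:impure}
In rank $2$, with three poles of type $(z^{-1/2},0)$, one has $E(\FM^*;q)=q^6-2q^4$. In rank $4$, with one pole of type $(z^{-5/2}+z^{-1/4},0)$, one has $E(\FM^*;q)=q^6-q^4$. Both tuples are generic, and neither space has pure cohomology.
\end{thm}

Our results concern weight polynomials. We do not determine individual Betti numbers or motivic classes, and we prove nothing about the Riemann--Hilbert map.

Sections \ref{s:prelim} and \ref{s:odr} set up the orbits and the moduli spaces. As in \cite{HLV,HWW}, the count rests on the Fourier transform of one orbit, which we compute in Section \ref{s:ft} in three steps. First, we show that the subleading part of $C$ enters only through its own residue. This uses Moser's deformation argument \cite{Mo}. Second, we reduce a homogeneous pole to a sum of the generalized Gelfand--Graev type \cite{Ka}. Both the induction on Puiseux terms and the arguments of this step are modelled on Howe's construction of supercuspidal representations \cite{Ho}. Third, we evaluate that sum by deforming a grading, as is done for Whittaker models in \cite{GGS}, and then cutting flag varieties into cells in the manner of \cite{GKM}. The two theorems are deduced in Section \ref{s:count}.

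\section{Preliminaries}\label{s:prelim}

\subsection{Fields, loop algebras and gradings}\label{s:fields}

Put the $R_i$ in Jordan form. Let $\mathcal R\subset\C$ be a finitely generated ring containing $1/n!$, the $n!$-th roots of unity and all coefficients of the formal types. We invert the non-zero elements among the coefficients of the $\alpha_i$ and of differences of their conjugates, the differences of the $\zeta_\iota$, and the $\zeta(\m')$ with $\m'\le\m$. We enlarge $\mathcal R$ finitely many times, so that the varieties and morphisms constructed below spread out over it. A \emph{finite field} always means a field $\BF_q$ with a homomorphism $\mathcal R\to\BF_q$ and a non-trivial additive character $\psi$. The symbol $\EE$ denotes the average over a finite set or a profinite group.

We use Katz's theorem \cite[Theorem 6.1.2]{HRV} in the following form. If a model of a complex variety $X$ has $P(q)$ points over every such field, for a polynomial $P$, then the $E$-polynomial of $X$ is $P(xy)$. We then say that $X$ has polynomial count, with weight polynomial $E(X;q)=P(q)$.

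Let $\K$ be $\C$ or a finite field. Put
\[
G=\GL_n(\K),\quad \g=\mathfrak{gl}_n(\K),\quad K=\GL_n(\K[\![z]\!]),\quad \fk=\g[\![z]\!],\quad \fa=\g(\!(z)\!).
\]
For the pairing $\la A,X\ra=\tr\res(AX)$ on $\fa$ we have $\fk^\perp=z\fk$. If a space $M$ is stable under $\ad Y$, then $M^Y$ and $\rk_YM$ denote the kernel and the rank of $\ad Y$ on $M$.

A \emph{grading} of $V=\K^n(\!(z)\!)$ gives $z$ degree $1$ and gives the basis vectors of $\K^n$ rational degrees in $[0,1)$. We write $\fa(r)$ for the operators of degree $r$, and use $\fa_{\ge r}$, $\g_{>r}$ and so on in the evident sense. The spaces $\fa(r)$ and $\fa(-r)$ are dual. Moreover $\fa(0)=\g(0)$, $V_{\ge0}=\K^n[\![z]\!]$, and
\[
\fa_{\ge1}\subset z\fk\subset\fa_{>0}\subset\fa_{\ge0}\subset\fk\subset\fa_{>-1}.
\]
In particular $N=1+\fa_{>0}$ is a subgroup of $K$, and $K=GN$. Until Section \ref{s:hom}, the space $V$ of a formal type is graded by the exponent of $z$.

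\subsection{Coadjoint orbits}

Let $C$ be a formal type and $\alpha=\bigoplus\alpha_i$. The centralizer of $\alpha$ in $\fa$ is $\fa^\circ=\bigoplus\mathfrak{gl}_{n_i}(\!(z^{1/e_i})\!)$, and its orthogonal complement is $\fa^\bullet=[\alpha,\fa]$. The decomposition $\fa=\fa^\circ\oplus\fa^\bullet$ is graded and stable under $\ad C$. Let $\Irr(C)$ be the sum of the pole orders of the non-zero eigenvalues of $\ad\alpha$. Let $H\subset\prod\GL_{n_i}(\K)$ be the centralizer of $(R_i)$, with Lie algebra $\mathfrak h$.

After adjoining a root of $z$, the space $\fa^\bullet$ splits into graded eigenspaces of $\ad\alpha$. On each of them $\ad C$ is the sum of a scalar with a pole and an operator of degree $0$. Hence $\ad C$ is invertible on $\fa^\bullet$, its inverse strictly raises degrees, and its determinant has a pole of order $\Irr(C)$.

\begin{lem}\label{l:orbit}
\begin{enumerate}
\item[(a)] Let $B\in\fa_{\ge0}$ and $D\in\fa^\bullet(r)$ with $r\ge0$. There is $Z\in\fa_{>r}$ such that $(1+Z)^{-1}(C+B)(1+Z)\equiv C+B+D$ modulo $\fa_{>r}$.
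\item[(b)] We have $\dim\FO(C)=n^2-\dim H+\Irr(C)$. Over a finite field, the rational points of $\FO(C)$ form one $K$-orbit, of cardinality $q^{\Irr(C)}|G|/|H|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $Z=(\ad C)^{-1}D$.

The stabilizer of $C$ is $K\cap\mathfrak s$, where $\mathfrak s=\{Z\in\fk:[C,Z]\in z\fk\}$. Let $Z=Z^\circ+Z^\bullet\in\mathfrak s$. Since $z\fk\subset\fa_{>0}$, we have $Z^\bullet\in\fa_{>0}$. So $Z^\circ\in\fk\cap\fa^\circ=\fa^\circ_{\ge0}$, and its component of degree $0$ lies in $\mathfrak h$. Thus $\mathfrak s=\mathfrak h\oplus(\mathfrak s\cap\fa_{>0})$, and the stabilizer is connected.

For $r>0$ we have $\fa^\circ(-r)\cap\fk=0$. Taking orthogonal complements gives $\fa_{>0}=\fa^\bullet_{>0}+z\fk$. As $[C,\fa^\bullet_{\ge0}]\supset\fa^\bullet_{\ge0}$, it follows that
\[
[C,\fa_{\ge0}]+z\fk=[C,\fa^\bullet_{\ge0}]\oplus[C,\fa^\circ(0)]\oplus\fa^\circ_{>0}.
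\]
Therefore $\dim\fa_{\ge0}/\mathfrak s=\Irr(C)+\dim\fa_{\ge0}/z\fk-\dim H$, and adding $\dim\fk/\fa_{\ge0}$ gives the dimension formula. The last assertion follows from Lang's theorem and the description of $\mathfrak s$.
\end{proof}

\subsection{Flags and symmetric functions}

Put $n(\lambda)=\sum(i-1)\lambda_i$. By \cite[III, \S\S3--4]{Mac}, sending the nilpotent class of type $\lambda$ to $q^{-n(\lambda)}P_\lambda(\x;q^{-1})$ identifies the Hall algebra with the ring of symmetric functions. The sum of all classes of size $b$ goes to $h_b$, and the zero matrix of size $b$ goes to $q^{-\binom b2}\omega h_b$. The $\tH_\lambda$ form the basis dual to the images of the classes.

Let $X$ be nilpotent of type $\lambda$ over $\BF_q$, and consider flags $F_\bullet$ whose successive quotients have dimensions $\beta=(\beta_1,\beta_2,\dots)$. The preceding facts give
\begin{equation}\label{e:flags}
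\#\{F_\bullet:XF_i\subset F_i\}=\la\tH_\lambda,h_\beta\ra,\qquad
\#\{F_\bullet:XF_i\subset F_{i-1}\}=q^{-\sum\binom{\beta_i}2}\la\omega\tH_\lambda,h_\beta\ra .
\end{equation}

\section{Open de Rham spaces}\label{s:odr}

In this section $\K=\C$.

\subsection{Generic formal types}

\begin{prop}\label{p:smooth}
If $\bC$ is generic, then $\FZ(\bC)$ is a principal $\PGL_n$-bundle over a variety $\FM^*(\bC)$, which is empty or smooth of pure dimension $d$.
\end{prop}

\begin{proof}
Represent a point of $\FO(C)$ by $A\in\g[z^{-1}]$. Then $A$ is conjugate to an element of $C+z\fk$. Repeated use of Lemma \ref{l:orbit}(a) conjugates it into $C+\fa^\circ_{>0}$. Hence, up to terms of positive order, the eigenvalues of $A$ are the conjugates of the $\alpha_i+\zeta_\iota/e_i$, each with multiplicity $m_\iota$.

Now let $(A_p)\in\FZ(\bC)$, and let $V'\subset\C^n$ be stable under all coefficients of all the $A_p$. The eigenvalues of $A_p$ on $V'(\!(z)\!)$ form a Galois stable multiset. They therefore define a vector $\m'\le\m$, with $\sum e_\iota m'_\iota=\dim V'$ at each pole. Moreover $\zeta(\m')=\sum_p\tr(\res A_p|_{V'})=0$. By genericity, $V'$ is $0$ or $\C^n$.

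Thus $\FZ(\bC)$ is an invariant locally closed subvariety of the variety of irreducible tuples of matrices. The latter is a principal $\PGL_n$-bundle over its quotient \cite{Pr}, which proves the first claim. The sum of the residues takes traceless values and is a moment map for $\PGL_n$. It is a submersion wherever the action is free, which gives smoothness and the dimension.
\end{proof}

\subsection{Moduli of connections}

Fix distinct points $z_1,\dots,z_k\in\C$, and view each $A_p$ as a polynomial in $(z-z_p)^{-1}$. A point of $\FZ(\bC)$ is then a connection matrix $\sum A_p\,dz/(z-z_p)$ on the trivial bundle, regular at infinity. The next statement explains the local conditions; it is not needed for the count. Call $C$ \emph{non-resonant} if no two eigenvalues of the same $R_i$ differ by a non-zero integer.

\begin{prop}\label{p:conn}
Every connection over $\C(\!(z)\!)$ is isomorphic to $z\frac d{dz}-C$ on $\C^n(\!(z)\!)$ for some non-resonant formal type $C$. For such $C$, an operator $z\frac d{dz}-A$ is gauge equivalent to $z\frac d{dz}-C$ under $K$ if and only if the class of $A$ lies in $\FO(C)$.
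\end{prop}

\begin{proof}
Let $\partial$ act on each monomial of $V$ by its degree. By the Hukuhara--Turrittin--Levelt theorem \cite{Lev}, every connection is isomorphic to some $\partial-C'$ with $C'$ non-resonant.

For $B\in\fa^\bullet(0)+\fa_{>0}$, the operator $\partial-C'-B$ is $N$-conjugate to $\partial-C'$. Indeed, we can remove $B$ degree by degree. Components in $\fa^\bullet$ are removed as in Lemma \ref{l:orbit}(a). Components in $\fa^\circ(r)$ with $r>0$ are removed because $\ad(\partial-C')$ acts there by the invertible operators $r-\ad R'_i/e_i$.

Now $\partial=z\frac d{dz}+D$ with $D\in\fa(0)$, and the $\fa^\circ$-component of $D$ is the scalar $(e_i-1)/2e_i$ on the $i$-th summand. So all operators in $z\frac d{dz}-C+z\fk$ are $N$-conjugate to $\partial-C'$, where $R'_i=R_i+(e_i-1)/2$. Both claims follow, since $K$ acts on $A$ modulo $z\fk$ by conjugation.
\end{proof}

\section{Fourier transform at a pole}\label{s:ft}

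Except in Lemma \ref{l:moser}, we now work over a finite field $\BF_q$.

\subsection{The formula, and the case of a tame pole}

For $X\in\g$ and $A\in\fa$, put
\[
\FF_C(X)=q^{-\frac12\dim\FO(C)}\sum_{A'\in\FO(C)}\psi\la A',X\ra,\qquad \phi_A(X)=\EE_{g\in K}\,\psi\la gAg^{-1},X\ra .
\]
Lemma \ref{l:orbit}(b) gives
\begin{equation}\label{e:norm}
\FF_C=q^{\frac12(\Irr(C)-n^2+\dim H)}\,\frac{|G|}{|H|}\,\phi_C .
\end{equation}

The conjugacy class of $X$ is described by a partition $\lambda_x$ for each closed point $x$ of $\mathbb A^1$. If $d_x$ is the degree of $x$, the centralizer $G^X$ has order $\prod_xa_{\lambda_x}(q^{d_x})$. For a series $F$ in the $\y_\iota$ whose coefficients are rational functions of $q$, let $F[x]$ be the result of the substitutions
\[
q\mapsto q^{d_x},\qquad y\mapsto\psi(\zeta_\iota\Tr x)\,y^{d_x}\quad(y\in\y_\iota).
\]
All denominators that occur are products of factors $q$ and $q^i-1$, so this makes sense. Let $P_C$ be the product of the factors of $P_\bC$ belonging to $C$.

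\begin{thm}\label{t:local}
For every formal type $C$ and every $X\in\g$,
\[
\FF_C(X)=\Big\la\prod_x\Phi_C(\lambda_x)[x],\ P_C\Big\ra .
\]
\end{thm}

\begin{proof}[Proof when $C$ is tame]
Here $\FO(C)$ is an adjoint orbit in $\g$. Put $S=\prod_x\tH_{\lambda_x}(\y)[x]$. Choose a composition $\beta^\iota$ of each $m_\iota$, and let $\beta$ be their concatenation. Let $\vartheta(A)$ be the number of $A$-stable flags of type $\beta$ for which $A$ acts by the scalar $\zeta_\iota$ on the quotients belonging to $\beta^\iota$.

Summing over $A$ for a fixed flag, we find that $\sum_A\vartheta(A)\psi(\tr AX)$ equals $q^{\sum_{i<j}\beta_i\beta_j}$ times a weighted count of the $X$-stable flags of type $\beta$. A quotient $Q$ belonging to $\beta^\iota$ contributes the factor $\psi(\zeta_\iota\tr X|_Q)$ to the weight. Stable flags decompose according to the primary decomposition of $X$. So by \eqref{e:flags} the weighted count is $\la S,\prod h_{\beta^\iota}(\y_\iota)\ra$.

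The second formula in \eqref{e:flags} evaluates $\vartheta$. Since $\sum_{i<j}\beta_i\beta_j+\sum\binom{\beta_i}2=\binom n2$ and the $\beta^\iota$ are arbitrary, we obtain in multidegree $(m_\iota)$ the identity
\[
\sum_{\bm\eta}\ \sum_{A\in\FO_{\bm\eta}}\psi(\tr AX)\prod_\iota\omega\tH_{\eta^\iota}(\y_\iota)=q^{\binom n2}S .
\]
Here $\FO_{\bm\eta}$ runs over the adjoint orbits with the characteristic polynomial of $C$. Now pair with $P_C$, and use $\frac12\dim\FO_{\bm\eta}=\binom n2-\sum n(\eta^\iota)$.
\end{proof}

For the rest of the section $C$ is irregular, and we use the notation of Section \ref{s:main}. Let $V_j$ be the sum of the summands of $V$ indexed by $I_j$. Put $w_0=z$, and $w_j=z^{1/e}$ for $j\ge1$. Then $V_j=U_j(\!(w_j)\!)$, where $U_j$ is spanned by the monomials with exponent in $[0,\deg w_j)$. Let $\gamma\in\fa(-s)$ act on $V_j$ by $\gamma_jz^{-s}$. Its centralizer is
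\[
\fa'=\bigoplus_j\End(U_j)(\!(w_j)\!).
\]
With $\fa''=[\gamma,\fa]$, the decomposition $\fa=\fa'\oplus\fa''$ is graded and orthogonal, and $\ad\gamma:\fa''(r)\to\fa''(r-s)$ is bijective. Write $\fk\cap\fa'=\fk'=\g'\oplus\fk'_+$, where
\[
\g'=\bigoplus_j\End(U_j)\subset\g,\qquad \fk'_+=\bigoplus_jw_j\End(U_j)[\![w_j]\!].
\]
The corresponding groups are $K'=G'\ltimes K'_+$. For $B\in\fa'$, let $B_0\in\g'$ be its constant term with respect to the $w_j$.

We have $C-\gamma=C_0\oplus\frac1eC_1\oplus\dots\oplus\frac1eC_l\in\fa'_{>-s}$. On the $j$-th block of $\fa'$, for $j\ge1$, our pairing is $e$ times the pairing formed with the variable $w_j$. Hence for $Y=(Y_j)\in\g'$,
\begin{equation}\label{e:inner}
\EE_{h\in K'}\,\psi\big\la(h(C-\gamma)h^{-1})_0,Y\big\ra=\prod_j\phi_{C_j}(Y_j).
\end{equation}

\subsection{Removing the subleading terms}

\begin{prop}\label{p:markov}
For $B\in\fa'_{>-s}$ and $X\in\g$ we have
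\[
\phi_{\gamma+B}(X)=\EE_{h\in K'}\ \phi_{\gamma+(hBh^{-1})_0}(X).
\]
\end{prop}

We first construct a slice to the action of $K'_+$ on $N$. Let $\pi$ be the projection of $V$ onto $V_{<0}$ along $V_{\ge0}$. It commutes with $\g$. For $g\in N$, the operator $\pi_g=g^{-1}\pi g$ is again a projection with kernel $V_{\ge0}$. An element of $\fa'$ is the same as a collection of linear maps $w_j^{-1}U_j\to V_j$, and it lies in $\fk'_+$ exactly when these take values in $V_{\ge0}$. We can thus define $\kappa(g)\in K'_+$ by
\[
\kappa(g)\,b=\pr_j\pi_g\,b\qquad(b\in w_j^{-1}U_j),
\]
where $\pr_j:V\to V_j$ is the projection. For $h\in K'_+$ we have $hb-b\in V_{\ge0}$, and so $\kappa(gh)=h^{-1}\kappa(g)$. Hence, with $\Sigma=\kappa^{-1}(1)$, multiplication $\Sigma\times K'_+\to N$ is an isomorphism.

For $\sigma\in\Sigma$, define $\theta_\sigma:\fk\to\fk'_+$ by $\theta_\sigma(Z)\,b=\pr_j[Z,\pi_\sigma]\,b$. The definitions give the following properties.
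\begin{itemize}
\item $\theta_\sigma$ does not lower degrees.
\item It is the identity on $\fk'_+$, and it vanishes on $\g'$ and on $\sigma^{-1}\g\sigma$.
\item The tangent space of $\Sigma$ at $\sigma$ is $\sigma\cdot(\fa_{>0}\cap\ker\theta_\sigma)$, because $d\kappa(\sigma Z)=-\theta_\sigma(Z)$.
\end{itemize}
For the rest of this subsection we take $N$, $\Sigma$ and $K'_+$ modulo $\fa_{\ge s+1}$, and $B$ modulo $\fa'_{\ge1}$. This is compatible with the constructions above and does not affect the residues below.

For $\xi\in\fa'$ and a scalar $t$, put $\xi_t=\xi_0+t(\xi-\xi_0)$. On the affine space $\mathcal X=\Sigma\times K'_+\times\fa'_{>-s}/\fa'_{\ge1}$, consider the maps to $\g$ given by
\[
\mathsf r_t(\sigma,h,B)=\res\big(\sigma(\gamma+\xi_t)\sigma^{-1}\big),\qquad\text{where }\xi=hBh^{-1}.
\]

\begin{lem}\label{l:moser}
Over $\C$ there is an algebraic automorphism $\Psi$ of $\mathcal X$, preserving the coordinate $B$, such that $\mathsf r_1\circ\Psi=\mathsf r_0$.
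\end{lem}

\begin{proof}
We look for a time-dependent vector field along which $\mathsf r_t$ is constant. Given $S''\in\fa''_{>0}$, put $S'=-\theta_\sigma(S'')\in\fk'_+$. Then
\[
\dot\sigma=\sigma(S'+S''),\qquad\dot h=-tS'h,\qquad\dot B=0
\]
is a tangent vector to $\mathcal X$. Along it, the total time derivative of $\la\mathsf r_t,X\ra$, for $X\in\g$, is $\la D,\sigma^{-1}X\sigma\ra$, where
\[
D=[S'',\gamma+\xi_t]+\big(\xi-\xi_0+[S',\xi_t]-t[S',\xi]_t\big)\in\fa_{>-s}.
\]
Since $\theta_\sigma$ kills $\sigma^{-1}X\sigma$, it suffices to choose $S''$ so that the functional
\[
\ell(Z)=\la D,\,Z-\theta_\sigma Z\ra\qquad(Z\in\fk)
\]
is zero.

The first summand of $D$ lies in $\fa''$. The second lies in $\fa'$ and has constant term $(1-t)[S',\xi_0]_0=0$. So $\ell$ vanishes on $\g'$. It also vanishes on $\fk'_+$ and on $\fk_{\ge s}$. Thus $\ell$ always lies in the finite-dimensional space $\mathcal Q=(\fk/(\fk'+\fk_{\ge s}))^\vee$. Grade $\mathcal Q$ by giving degree $r>0$ to the functionals on $\fk(s-r)$.

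The map $S''\mapsto\ell$ is affine. Its linear part is $L_0+L_1$, where $L_0(S'')=\la[S'',\gamma],\cdot\,\ra$ preserves degrees, and $L_1$ strictly raises them because $\xi\in\fa_{>-s}$. The map $L_0:\fa''_{>0}\to\mathcal Q$ is onto, since an element of $\fk(s-r)$ orthogonal to $[\fa''(r),\gamma]=\fa''(r-s)$ lies in $\fk'$. Fix a graded subspace of $\fa''_{>0}$ on which $L_0$ is bijective. On this subspace $L_0^{-1}L_1$ is nilpotent. Hence the equation $\ell=0$ has a unique solution $S''$ there, and it depends polynomially on $(\sigma,h,B,t)$.

It remains to integrate the vector field. Give weight $r$ to the coordinates on the component $\fa(r)$ of $N\cong\Sigma\times K'_+$, and weight $r+s$ to the coordinates on the component $\fa'(r)$ of $B$. All these weights are positive. Every operation used above is homogeneous, so the components of $S'$ and $S''$ of degree $r$ are polynomials of weight $r$. The vector field is therefore a derivation of $\C[\mathcal X]$, polynomial in $t$, which preserves each of the finite-dimensional weight spaces. Solving a linear differential equation on each weight space gives a flow by algebra automorphisms, defined for all $t$. Let $\Psi$ be its value at $t=1$.
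\end{proof}

\begin{proof}[Proof of Proposition \ref{p:markov}]
By our choice of $\mathcal R$, Lemma \ref{l:moser} holds over $\BF_q$. Let $g=\sigma h\in N$ be uniformly distributed, and put $R_h=(hBh^{-1})_0$. The lemma says that $\res(g(\gamma+B)g^{-1})$ and $\res(\sigma(\gamma+R_h)\sigma^{-1})$ have the same distribution.

Each $R_h$ lies in $\fa'_{>-s}$, and all its $K'_+$-conjugates have constant term $R_h$. So the lemma, applied to $R_h$ in place of $B$, allows us to replace $\sigma$ in the second expression by a uniform element of $N$. As $K=GN$, averaging over conjugation by $G$ gives $\phi_{\gamma+B}=\EE_{h\in K'_+}\phi_{\gamma+R_h}$ on $\g$. Finally, $\phi_{\gamma+R}$ depends only on the $G'$-orbit of $R$, so we may average over $K'$ instead.
\end{proof}

\subsection{Homogeneous poles}\label{s:hom}

We now change the grading of $V$, placing $w_j^iU_j$ in degree $i\deg w_j$. Then $\gamma$ still has degree $-s$, the spaces $\fa'$ and $\fa''$ are still graded, and $\fa'(0)=\g'$. From now on $N=1+\fa_{>0}$ refers to this grading. Put
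\[
\fu=\g_{>0},\qquad\fm=\g_{\ge s},\qquad W=\bigoplus_{0<r<s}\fa''(r),\qquad f=\res\gamma\in\g(-s).
\]
The matrix $f$ commutes with $\g'$. For $Y\in\g'$ and a class function $\varphi$ on $\g$, define
\[
\Gamma_Y(\varphi)=q^{\dim\fm^Y}\ \EE_{Z\in\fm}\ \psi(\tr fZ)\,\varphi(Y+Z).
\]

\begin{prop}\label{p:hom}
For $R\in\g'$ and every class function $\varphi$ on $\g$,
\[
\sum_{X\in\g}\phi_{\gamma+R}(X)\varphi(X)=\sum_{Y\in\g'}\psi\la R,Y\ra\ q^{\rk_Y\fu-\frac12\rk_YW}\ \Gamma_Y(\varphi).
\]
\end{prop}

\begin{proof}
We use repeatedly that $\g'$ is a product of matrix algebras, so that all $\g'$-bimodules are semisimple. As $\varphi$ is a class function, we may replace $\phi_{\gamma+R}$ by
\[
\chi(X)=\EE_{g\in N}\,\psi\la\gamma+R,\,g^{-1}Xg\ra .
\]
This function is defined on all of $\fa$, is invariant under $N$, and satisfies
\begin{equation}\label{e:shift}
\chi(X+Z)=\psi\la\gamma,Z\ra\,\chi(X)\qquad(Z\in\fa_{\ge s}).
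\end{equation}

\emph{The support of $\chi$.} Suppose that $\chi(X)\ne0$ and $X\in Y+X_r+\fa_{>r}$. Here $r<s$, $X_r\in\fa(r)$ and $Y\in\g'$, with $Y=0$ if $r\le0$. For $Z\in\fa(s-r)^Y$, conjugation by $1+Z$ changes $X$ by $[X_r,Z]$ modulo $\fa_{>s}$. By \eqref{e:shift}, $[\gamma,X_r]$ is orthogonal to all such $Z$. It thus lies in the image of $\ad Y$, and hence
\[
X_r\in\fa'(r)+[Y,\fa(r)].
\]

Now let $X\in\g$. For $r\ne0$ we have $\g\cap\fa'(r)=0$, because a non-zero element of $\fa'(r)$ cannot preserve both $V_{<0}$ and $V_{\ge0}$. Taking $r<0$ and then $r=0$, we find that $X\in Y+\fu$ for some $Y\in\g'$. For $0<r<s$, a bimodule projection $\fa(r)\to\g(r)$ killing $\fa'(r)$ shows that $X_r\in[Y,\g(r)]$. So $X_r$ can be removed by conjugation by an element of $1+\g(r)$. Inductively, $X$ is conjugate under $1+\fu$ to an element of $Y+\fm$.

The coset $Y+\fm$ has $q^{\rk_Y(\fu/\fm)}$ conjugates under $1+\fu$, and each contributes equally to the sum. By \eqref{e:shift},
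\[
\sum_{X\in\g}\chi(X)\varphi(X)=\sum_{Y\in\g'}\chi(Y)\,q^{\rk_Y\fu}\,\Gamma_Y(\varphi).
\]
Since $\la R,g^{-1}Yg\ra=\la R,Y\ra$ for $g\in N$, it remains to prove
\begin{equation}\label{e:gauss}
\EE_{g\in N}\,\psi\la\gamma,g^{-1}Yg\ra=q^{-\frac12\rk_YW}.
\end{equation}

\emph{A polarization.} On the algebra $\mathfrak b=\g'\oplus\fa_{>0}$, the alternating form $\la\gamma,[\,\cdot\,,\cdot\,]\ra$ has radical $\mathfrak r=\fa'_{\ge0}+\fa_{\ge s}$, and $\mathfrak b=\mathfrak r\oplus W$. There is a graded Lagrangian sub-bimodule $L\subset W$ containing $W_{>s/2}$. To see this, write $W(s/2)=\bigoplus\Hom(U_i,U_j)\otimes M_{ij}$. The form is the trace pairing tensored with perfect pairings between $M_{ij}$ and $M_{ji}$, alternating when $i=j$. In degree $s/2$ we may therefore take all $M_{ij}$ with $i<j$, together with a Lagrangian in each $M_{ii}$.

Then $\fj=\mathfrak r\oplus L$ is an associative subalgebra, and $\gamma$ vanishes on its commutators. So the orbit of $\gamma|_{\mathfrak b}$ under $J=1+\fj_{>0}$ lies in $\gamma+(\mathfrak b/\fj)^\vee$. The stabilizer is $1+\mathfrak r_{>0}$, of index $|L|=|\mathfrak b/\fj|$, so the orbit is this whole coset. Averaging over $J$, we see that only those $g$ with $g^{-1}Yg\in\fj$ contribute to \eqref{e:gauss}.

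These $g$ form the set $N^YJ$, where $N^Y$ is the centralizer of $Y$. Indeed, suppose $g\in1+g_r+\fa_{>r}$ is one of them. Then $[Y,g_r]\in\fj(r)$. Since $\fj(r)$ has a bimodule complement, $g_r\in\fa(r)^Y+\fj(r)$. So $g_r$ can be removed by multiplying on the left by $N^Y$ and on the right by $J$, and we conclude by induction on $r$.

On $N^YJ$ we have $\la\gamma,g^{-1}Yg\ra=\la\gamma,Y\ra=0$, and this set has measure $q^{-\rk_Y(W/L)}$. As $W\cong L\oplus L^\vee$ under $\ad Y$, this proves \eqref{e:gauss}.
\end{proof}

\subsection{Gelfand--Graev sums and rectangles}\label{s:rect}

Suppose first that $Y=(Y_j)$ is nilpotent, with Jordan types $\bm\mu$. We have
\[
\K^n=U_0\oplus\bigoplus_{j\ge1}\ \bigoplus_{0\le i<e}z^{i/e}U_j .
\]
The matrix $f$ maps $z^{i/e}U_j$ isomorphically onto $z^{(i-a)/e}U_j$ for $i\ge a$, and kills the other summands. Choose Jordan bases of the $U_j$, group the exponents $i$ by their class modulo $a$, and rescale. This gives a basis of $\K^n$ indexed by the boxes of $\bm\rho=\bm\rho(\bm\mu)$, in which $Y$ lowers the column number by one and $f$ lowers the row number by one. Write
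\[
\tH_{\bm\rho}=\sum_\lambda g_{\bm\rho\lambda}(q)\,\tH_\lambda,\qquad\|\bm\rho\|=\sum_{i,j}|\rho^i\cap\rho^j| .
\]

\begin{prop}\label{p:rect}
If $Y$ is nilpotent, then
\[
\Gamma_Y(\varphi)=q^{\frac12(\dim\g^Y-\|\bm\rho\|)}\sum_\lambda g_{\bm\rho\lambda}(q)\,\varphi(\lambda),
\]
where $\varphi(\lambda)$ is the value of $\varphi$ on nilpotent matrices of type $\lambda$.
\end{prop}

For the proof we use a family of real gradings of $\K^n$. Given $(y,\tau_1,\dots,\tau_t)\in[0,1)^{t+1}$, give the box of $\rho^i$ in row $r$ and column $c$ the degree $r-yc+\tau_i$. Then $Y$ has degree $y$ and $f$ has degree $-1$. Put
\[
\Gamma^{y,\tau}(\varphi)=q^{\dim\g^Y_{\le-1}}\ \EE_{Z\in\g_{\ge1}}\ \psi(\tr fZ)\,\varphi(Y+Z).
\]
The grading of Section \ref{s:hom}, divided by $s$, belongs to this family, with $y=0$. For it $\Gamma^{y,\tau}=\Gamma_Y$, because $\g_{\le-1}$ is dual to $\g_{\ge1}$.

\begin{lem}\label{l:deform}
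$\Gamma^{y,\tau}(\varphi)$ is independent of $(y,\tau)$.
\end{lem}

\begin{proof}
We first show that $\ad f:\g(0)^Y\to\g(-1)^Y$ is onto. The span of a rectangle is the tensor product of a row, on which $Y$ acts, and a column, on which $f$ acts. An element of $\g(-1)^Y$ is a sum of maps $g_1\otimes g_2$ from some $\rho^i$ to some $\rho^j$. Here $g_1$ commutes with $Y$ and shifts the column number by $\Delta c$, the map $g_2$ shifts the row number by $\Delta r$, and
\[
\Delta r-y\,\Delta c+\tau_j-\tau_i=-1 .
\]
A map commuting with $Y$ preserves the kernels of the powers of $Y$, so $\Delta c\le0$. Hence $\Delta r<0$. Likewise, a map commuting with $f$ cannot raise the row number. So $g_2$ is orthogonal to all maps in the opposite direction that commute with $f$, and it lies in the image of $\ad f$. This proves the claim.

It suffices to show that $\Gamma^{y,\tau}$ is locally constant. Fix a grading, to which all degrees will refer, and consider a nearby one. Their difference is a third grading, in which $f$ has degree $0$; a superscript $+$ will denote the part of positive degree for it. For $\xi\in\g(-1)$ put
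\[
\hat\varphi(\xi)=\EE_{Z\in\g_{\ge1}}\,\psi(\tr\xi Z)\,\varphi(Y+Z).
\]
In passing to the nearby grading, $\g_{\ge1}$ is replaced by the annihilator of $\g(-1)^+$ in $\g_{\ge1}$. The average in the definition of $\Gamma^{y,\tau}$ therefore changes from $\hat\varphi(f)$ to $\sum_{\xi\in f+\g(-1)^+}\hat\varphi(\xi)$. The exponent of the prefactor drops by $\dim\g(-1)^{Y,+}$.

For $Z_1\in\g(1-y)$, conjugation by $1+Z_1$ preserves $Y+\g_{\ge1}$ and translates the component of degree $1$ by $[Y,Z_1]$. Hence $\hat\varphi(\xi)=0$ unless $[Y,\xi]=0$. Moreover, $\hat\varphi$ is invariant under the group $1+\g(0)^{Y,+}$. The orbit of $f$ under this group lies in $f+\g(-1)^{Y,+}$ and has $|[f,\g(0)^{Y,+}]|$ elements. By the claim, it is the whole coset. So the sum over $\xi$ equals $|\g(-1)^{Y,+}|\,\hat\varphi(f)$, which compensates for the change of the prefactor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rect}]
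Let $\varphi_\beta(X)$ be the number of $X$-stable flags of type $\beta$. All the matrices $Y+Z$ are nilpotent. By \eqref{e:flags} it is therefore enough to prove
\begin{equation}\label{e:LLT}
\sum_\beta\Gamma_Y(\varphi_\beta)\,\x^\beta=q^{\frac12(\dim\g^Y-\|\bm\rho\|)}\,\tH_{\bm\rho}(\x).
\end{equation}

Consider a grading in our family for which $\g_{>0}=\g_{\ge1-y}$. Then $1+\g_{>0}$ preserves both $Y+\g_{\ge1}$ and the function $\tr fZ$ on it. Every flag is conjugate under this group to a unique graded flag $F_\bullet$. If $\fp\subset\g$ is the stabilizer of $F_\bullet$, its orbit has $|(\g/\fp)_{>0}|$ elements. As $y<1$, we have $Y+Z\in\fp$ exactly when $Y$ and $Z$ both lie in $\fp$. The sum of $\psi(\tr fZ)$ over $\fp_{\ge1}$ vanishes unless $f\in\fp^\perp$. Lemma \ref{l:deform} now gives
\begin{equation}\label{e:cells}
\Gamma_Y(\varphi_\beta)=q^{\dim\g^Y_{\le-1}}\sum_{F_\bullet}q^{\dim(\g/\fp)_{>0}-\dim(\g/\fp)_{\ge1}},
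\end{equation}
the sum being over the graded flags of type $\beta$ with $YF_i\subset F_i$ and $fF_i\subset F_{i-1}$. We apply this to two gradings.

First take $\tau_1>\dots>\tau_t$ and $y=1-\varepsilon$, with $\varepsilon>0$ very small. The boxes have distinct degrees $(r-c)+\tau_i+\varepsilon c$. A graded flag is then a filling $T$ of the boxes, $F_i$ being spanned by the boxes with entry at most $i$. The two conditions on the flag say that $T$ is semistandard. The exponent in the sum \eqref{e:cells} counts the pairs of boxes with $T(b)>T(b')$ and $0<\deg b-\deg b'<1$. For boxes in different rectangles these are exactly the inversions.

Within one rectangle, the condition on degrees holds in two cases. Either the contents agree and $b$ lies in a later row and column, so that $T(b)>T(b')$ always. Or the content of $b$ is larger by one and $b$ lies in an earlier column and a weakly earlier row, so that $T(b)\le T(b')$ always. These pairs contribute a constant. Hence the left side of \eqref{e:LLT} is a constant multiple of $\tH_{\bm\rho}$.

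To find the constant, let $\beta$ be the weight of $T_0$. No other tableau has this weight. Take $y=0$ and $\tau=0$. The only flag in \eqref{e:cells} is $F_i=\ker f^i$, and its exponent is zero. The constant is thus $q^{\dim\g^Y_{<0}}$. For this grading, $2\dim\g^Y_{<0}=\dim\g^Y-\dim\g(0)^Y$ and $\dim\g(0)^Y=\|\bm\rho\|$.
\end{proof}

\begin{rmk}\label{r:LLT}
The proof of \eqref{e:LLT} works for any tuple of rectangles over any finite field. It shows that $\tH_{\bm\rho}$ is symmetric and independent of the order of the rectangles. If they are the rows of $\lambda$, the grading $y=0$, $\tau=0$ has $\g_{\ge1}=0$, so that $\tH_{\bm\rho}=\tH_\lambda$.
\end{rmk}

Now let $Y\in\g'$ be arbitrary, with semisimple part $Y_{\rm ss}$ and with Jordan types $\bm\mu_x$ at the closed points $x$. Let $\fm_0$ and $\fm_1$ be the kernel and the image of $\ad Y_{\rm ss}$ on $\fm$. Since $\ad Y$ is invertible on $\fm_1$, induction on the degree shows that
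\[
\fm_0\times\fm_1\to Y+\fm,\qquad(Z_0,Z_1)\mapsto Y+Z=(1+Z_1)^{-1}(Y+Z_0)(1+Z_1)
\]
is bijective. It satisfies $\tr fZ=\tr fZ_0$, because $f$ commutes with $Y$ and is orthogonal to $\g_{>s}$. So the average defining $\Gamma_Y$ may be taken over $\fm_0$.

The centralizer of $Y_{\rm ss}$ is a product of matrix algebras over the residue fields $\BF_{q^{d_x}}$. In each factor we are in the situation of Proposition \ref{p:rect}, with the character $\psi\circ\Tr$. If $\varphi$ is the characteristic function of the class $(\lambda_x)$, we conclude that
\begin{equation}\label{e:general}
\Gamma_Y(\varphi)=q^{\frac12\dim\g^Y}\prod_xq^{-\frac12d_x\|\bm\rho(\bm\mu_x)\|}\ g_{\bm\rho(\bm\mu_x)\lambda_x}(q^{d_x}).
\end{equation}

\subsection{Proof of Theorem \ref{t:local}}

We return to the grading of Section \ref{s:hom}, and assume the theorem for $C_0,\dots,C_l$. All eigenvalues of $\ad\alpha$ on $\fa''$ have pole order $s$. Hence
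\[
\Irr(C)-\sum_j\Irr(C_j)=\dim\fa''_{\ge0}/\fa''_{\ge s}=\dim W+\dim\fa''(0).
\]
Also $n^2-\dim\g'=2\dim\fu+\dim\fa''(0)$, and the group $H$ of $C$ is the product of those of the $C_j$. Combining \eqref{e:norm} and \eqref{e:inner} with Propositions \ref{p:markov} and \ref{p:hom}, we obtain
\begin{equation}\label{e:step}
\frac1{|G|}\sum_{X\in\g}\FF_C(X)\varphi(X)=\frac1{|G'|}\sum_{Y\in\g'}q^{\frac12\dim W^Y-\dim\fu^Y}\ \Gamma_Y(\varphi)\prod_j\FF_{C_j}(Y_j).
\end{equation}

We insert \eqref{e:general} and compute the total exponent of $q$. It is additive over the points $x$, with weights $d_x$, so we may suppose that $Y$ is nilpotent of type $\bm\mu$. Put
\[
S_1=\sum_{i,j\ge1}(\mu^i,\mu^j),\quad S_2=\sum_{j\ge1}(\mu^j,\mu^j),\quad S_3=\sum_{j\ge1}(\mu^0,\mu^j),\quad S_4=(\mu^0,\mu^0).
\]
For $r\in\frac1e\Z$, the bimodule $\fa''(r)$ contains $\Hom(U_i,U_j)$ with multiplicity $e$ if $i,j\ge1$ are distinct, $e-1$ if $i=j\ge1$, $1$ if exactly one of $i,j$ is zero, and $0$ if both are. Therefore
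\begin{align*}
\dim W^Y+\dim\fa''(0)^Y&=a(eS_1-S_2+2S_3),\\
\dim\g^Y-2\dim\fu^Y-\dim\fa''(0)^Y&=S_2+S_4,\\
\|\bm\rho(\bm\mu)\|&=(ua^2+v^2)S_1+2\min(a,e)S_3+S_4 .
\end{align*}
Adding the first two lines and subtracting the third, we find that the exponent is
\[
\tfrac12v(a-v)S_1-\tfrac12(a-1)S_2+\max(a-e,0)S_3=\delta(\bm\mu).
\]

Taking for $\varphi$ the characteristic function of the class of $X$, we can thus rewrite \eqref{e:step} as a sum over the conjugacy classes in $\g'$:
\[
\frac{\FF_C(X)}{|G^X|}=\sum_{[Y]}\frac{\prod_j\FF_{C_j}(Y_j)}{|G'^{\,Y}|}\prod_x\big(q^{\delta(\bm\mu_x)}g_{\bm\rho(\bm\mu_x)\lambda_x}\big)[x].
\]
By the induction hypothesis, the right side is
\[
\Big\la\prod_x\Big(\sum_{\bm\mu}q^{\delta(\bm\mu)}g_{\bm\rho(\bm\mu)\lambda_x}\prod_j\frac{\Phi_{C_j}(\mu^j)}{a_{\mu^j}}\Big)[x],\ P_C\Big\ra .
\]
Here the families $(\bm\mu_x)$ whose sizes do not match the $\dim U_j$ contribute nothing, by homogeneity. By \eqref{e:rec} the inner sum is $\Phi_C(\lambda_x)/a_{\lambda_x}$, and the theorem follows. \qed

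\section{Weight polynomials}\label{s:count}

\subsection{Counting points}

\begin{proof}[Proof of Theorem \ref{t:main}]
Orthogonality of characters and Theorem \ref{t:local} give
\[
\frac{|\FZ(\bC)(\BF_q)|}{|G|}=\frac{q^{d/2-1}}{|G|}\sum_{X\in\g}\prod_p\FF_{C^p}(X)=q^{d/2-1}\Big\la\prod_x\Omega_\bC[x],\ P_\bC\Big\ra .
\]
Write $\Log\Omega_\bC=\sum_{\m'}L_{\m'}(\y;q)$, according to multidegree. Then
\begin{align*}
\log\prod_x\Omega_\bC[x]&=\sum_{\m'}\sum_x\sum_{r\ge1}\frac1r\,\psi\big(r\,\zeta(\m')\Tr x\big)\,L_{\m'}(\y^{rd_x};q^{rd_x})\\
&=\sum_{\m'}\sum_{j\ge1}\frac1j\,L_{\m'}(\y^j;q^j)\sum_{b\in\BF_{q^j}}\psi\big(\zeta(\m')\Tr_{\BF_{q^j}/\BF_q}b\big).
\end{align*}
The last sum is $q^j$ if $\zeta(\m')=0$ in $\BF_q$, and is zero otherwise. Only the $\m'\le\m$ affect the pairing with $P_\bC$, and for these $\zeta(\m')$ vanishes in $\BF_q$ if and only if it vanishes in $\C$. So $|\FZ(\bC)(\BF_q)|/|G|$ is the right side of \eqref{e:stack}.

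Thus $|\FZ(\bC)(\BF_q)|$ is a fixed element of $\Q(q)$ evaluated at $q$. It takes integer values at infinitely many integers, so it is a polynomial. Katz's theorem gives \eqref{e:stack}.

Only balanced multidegrees occur in $\Omega_\bC$, and hence in $\Log\Omega_\bC$. If $\bC$ is generic, the part of $\Exp(q[\Log\Omega_\bC]_0)$ of multidegree $\m$ is therefore $qL_\m$. By Proposition \ref{p:smooth} and Lang's theorem,
\[
|\FM^*(\bC)(\BF_q)|=(q-1)\,|\FZ(\bC)(\BF_q)|/|G| .
\]
This yields \eqref{e:generic} in the same way.
\end{proof}

\subsection{Comparison with the unramified case}\label{s:unram}

Suppose that $C$ is unramified. Then $e=1$ at every step of \eqref{e:rec}. All rectangles are rows, and $\delta(\bm\mu)=(a-1)\sum_{0\le i<j}(\mu^i,\mu^j)$. Let $s_{ij}$ be the pole order of $\alpha_i-\alpha_j$, and let $\y_i$ be the union of the sets of variables attached to $R_i$. The recursion unwinds to
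\begin{equation}\label{e:unram}
\Phi_C(\lambda)=a_\lambda\sum_{\bigcup_{i\in I}\mu^i=\lambda}q^{\sum_{i<j}(s_{ij}-1)(\mu^i,\mu^j)}\prod_{i\in I}\frac{\tH_{\mu^i}(\y_i)}{a_{\mu^i}} .
\end{equation}
The numbers $s_{ij}-1$ are the edge multiplicities of the quiver in \cite{Bo12,HY}.

Suppose further that $C$ has Poincar\'e rank $r\ge1$ and that its leading term has distinct eigenvalues. Then all $n_i=1$ and all $s_{ij}=r$, and only terms of degree at most one in each $\y_i$ matter. In these degrees \eqref{e:unram} vanishes unless $\lambda=(1^b)$, when it equals $q^{r\binom b2}\tH_\lambda(\y)$. By \eqref{e:flags}, it therefore agrees with
\[
\tH_\lambda(\y)\,\la\tH_\lambda,s_{(1^{|\lambda|})}\ra^r .
\]
In these degrees $\Log$ is the ordinary logarithm, and pairing with $\sum_bs_{(1^b)}$ is a ring homomorphism. Hence \eqref{e:generic} reduces to \eqref{e:HWW} under (i)--(iv).

\subsection{Ramified examples and purity}

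Suppose that the type at some pole consists of one pair $(\alpha,R)$, with $R$ a $1\times1$ matrix. Then there is no balanced vector strictly between $0$ and $\m$. So $\bC$ is generic as soon as $\zeta(\m)=0$, and \eqref{e:generic} reads
\begin{equation}\label{e:linear}
E(\FM^*(\bC);q)=q^{d/2}(q-1)\sum_{|\lambda|=n}\frac1{a_\lambda}\prod_pF_{C^p}(\lambda),\qquad F_C(\lambda)=\la\Phi_C(\lambda),P_C\ra .
\end{equation}

\begin{ex}\label{x:rank2}
In rank $2$ we have $a_{(1^2)}=q(q-1)(q^2-1)$, $a_{(2)}=q(q-1)$ and $s_{(1^2)}=(\tH_{(1^2)}-\tH_{(2)})/q$. The recursion gives the following values. Here $r\ge1$ is an integer, and the leading term has distinct eigenvalues.
\[
\begin{array}{c|cccc}
\text{slope}&0&r&\frac12&r+\frac12\\\hline
\dim\FO(C)&2&2r+2&4&2r+4\\
F_C(1^2)&q+1&q^r(q+1)&q^2-1&q^r(q^2-1)\\
F_C(2)&1&0&-1&0
\end{array}
\]
The ramified tuples of such poles with $d=2$ have slopes $(0,0,\frac12)$, $(1,\frac12)$, $(0,\frac32)$, $(\frac12,\frac12)$ and $(\frac52)$. Their weight polynomials are $q^2+2q$, $q^2+q$, $q^2+q$, $q^2$ and $q^2$, respectively.
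\end{ex}

\begin{proof}[Proof of Theorem \ref{t:impure}]
For three poles of slope $\frac12$ we have $d=6$, and \eqref{e:linear} gives $q^2((q^2-1)^2-1)=q^6-2q^4$.

For $\alpha=z^{-5/2}+z^{-1/4}$ we have $\Irr(C)=8\cdot\frac52+4\cdot\frac14=21$, so again $d=6$. The first step of the recursion has $a=5$, $e=v=2$ and $l=1$, and $C_0$ is empty. Thus $\delta(\mu)=(\mu,\mu)$, and $\bm\rho(\mu)$ consists of the rows of $\mu\cup\mu$. The type $C_1$ has rank $2$ and slope $\frac12$. By Example \ref{x:rank2},
\[
\sum_\lambda\frac{F_C(\lambda)}{a_\lambda}\,\tH_\lambda=\frac{q^4\,\tH_{(1^4)}-q^2\,\tH_{(2^2)}}{q(q-1)} .
\]
So \eqref{e:linear} gives $q^3(q^3-q)=q^6-q^4$.

If a smooth variety has pure cohomology, the coefficient of $(xy)^j$ in its $E$-polynomial is a Hodge number of $H_c^{2j}$, and is non-negative. In both examples the coefficient of $q^4$ is negative.
\end{proof}

\begin{rmk}
The first example can be checked by hand. The orbit consists of the $Bz^{-1}+A$ with $B$ nilpotent, $\tr A=0$ and $\tr BA=1$. Fix non-zero nilpotent $B_1,B_2,B_3$. If they are not all proportional, the equation $\sum A_p=0$ has $q^3$ solutions. If $B_p=t_pB$, it has $q^4$ solutions when $\sum t_p^{-1}=0$, and none otherwise. The total is
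\[
q^3\big((q^2-1)^3-(q+1)(q-1)^3\big)+q^4(q+1)(q-1)(q-2)=(q^3-q)(q^6-2q^4),
\]
and $q^3-q=|\PGL_2(\BF_q)|$.
\end{rmk}

\end{document}
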